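\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\PS}{\widetilde{\mathsf{PS}}}
\newcommand{\ep}{\epsilon}
\newcommand{\on}{\operatorname}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
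\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KS}{KS}

\begin{document}

\title[Noncommutative Surfaces and Hodge Homeomorphisms]{Noncommutative Surfaces and Nonabelian Hodge Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that moduli spaces of sheaves on a quantized surface are homeomorphic to moduli spaces on a commutative surface, compatibly with restriction to the anticanonical curve. We prove this for the Hilbert schemes and Calogero-Moser spaces of all noncommutative rational and ruled surfaces, and for moduli of semistable differential, difference, $q$-difference and elliptic difference equations with arbitrary singularities. The homeomorphisms lift to the moduli stacks and match points with isomorphic analytic germs. The proof uses no harmonic metrics. It rests on a trace formula for the obstruction to quantizing a sheaf while keeping its restriction to the anticanonical curve fixed.
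\end{abstract}

\maketitle

\section{Introduction}
Consider the equation
\[
[x,y]+ij=\lambda I
\]
for $n\times n$ matrices $x,y$, a vector $i$ and a covector $j$. When $\lambda=0$, its stable solutions modulo $GL_n$ form the Hilbert scheme $(\C^2)^{[n]}$. When $\lambda\neq0$ they form the Calogero-Moser space, which classifies ideals in the Weyl algebra \cite{BW}. The second variety is affine, while for $n\geq2$ the first is not. The moduli spaces of Higgs bundles and of flat connections on a curve are likewise very different as varieties. In both cases the difference is invisible to topology.

\begin{thm}[\cite{Wi,Na}; \cite{Si}]\label{classical}
The $n$th Calogero-Moser space is diffeomorphic to $(\C^2)^{[n]}$. The moduli space of flat connections on a smooth projective curve is homeomorphic to that of semistable Higgs bundles of the same rank and degree zero.
\end{thm}

Each statement compares sheaves on the cotangent bundle of a curve $X$ with modules over its quantization $\D_X$. Ben-Zvi and Nevins \cite{BN} made the parallel precise. They showed that on any curve the moduli space of framed torsion-free $\D$-modules, like that of flat connections, is a twisted form of its commutative counterpart.

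Cotangent bundles are only one kind of surface that can be quantized. Let $Y$ be a smooth complex projective surface, rational or birationally ruled, with an anticanonical curve $Q$. By work of Van den Bergh and Rains \cite{VdB,R2}, the pair $(Y,Q)$ has a one-parameter family of noncommutative deformations, all containing $Q$. We call the members $\cS$ of these families {\em noncommutative surfaces}. Their rank one sheaves give generalized Calogero-Moser spaces \cite{NS,R2}, and their one-dimensional sheaves encode linear differential and difference equations \cite{R3}. The moduli spaces are Poisson, and one obtains the symplectic leaves by fixing the derived restriction $E|_Q$.

Does Theorem \ref{classical} extend to this setting? Ehresmann's theorem does not apply, because the leaves are not compact and the moduli spaces may be singular. The classical proofs rotate a hyperk\"ahler metric, but in general no such metric is available: $T^*X$ itself has no complete one when $X$ has genus at least two. We show that the answer is nevertheless yes.

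We call a map of complex spaces {\em smooth} if it is locally the restriction of a $C^\infty$ map of ambient manifolds. A {\em diffeomorphism} is a smooth map with a smooth inverse; in particular it is a homeomorphism. Let $M_\cS(n)$ be the moduli space of torsion-free sheaves on $\cS$ with the numerical invariants of an ideal sheaf of $n$ points. The {\em Calogero-Moser space} $\CM_n(\cS)$ is the open subset where $E|_Q$ is a line bundle.

\begin{thm}\label{hilb thm}
Let $\cS$ be a noncommutative surface deforming $(Y,Q)$. There are a line bundle $N$ on $Q$ and a diffeomorphism
\[
\Phi:M_\cS(n)\longrightarrow M_Y(n)=\Pic^0(Y)\times Y^{[n]}
\]
such that $\Phi(E)|_Q\cong E|_Q\otimes N$ for all $E$. In particular, $\CM_n(\cS)$ is diffeomorphic to $\Pic^0(Y)\times(Y\setminus Q)^{[n]}$.
\end{thm}

Thus G\"ottsche's formula \cite{GS} gives the Betti numbers of all these Calogero-Moser spaces.

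Next we turn to linear equations. There are seven kinds: differential equations on a curve, and difference equations on $\mathbb G_a$, on $\mathbb G_m$ or on an elliptic curve, each of the last three in an ordinary and a symmetric form. Each kind lives on a class of noncommutative ruled surfaces. We list these surfaces, with their polarizations, in Section \ref{equations}.

\begin{thm}\label{equation thm}
Let $\cS$ be one of these ruled surfaces, let $v$ be the class of a one-dimensional sheaf, and let $M_\cS(v)$ be the moduli space of semistable sheaves of class $v$. There are a commutative ruled surface $Y$ with the same anticanonical curve $Q$, a line bundle $N$ on $Q$, and a diffeomorphism $\Phi:M_\cS(v)\to M_Y(v)$ with the following properties.
\begin{enumerate}
\item For polystable representatives, $\Phi(E)|_Q\cong E|_Q\otimes N$.
\item The analytic germs of the two moduli spaces at $E$ and $\Phi(E)$ are isomorphic.
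\item $\Phi$ is induced by an equivariant diffeomorphism of the parameter schemes of which these spaces are GIT quotients. Hence it matches the stable loci and lifts to an equivalence of topological stacks.
\end{enumerate}
\end{thm}

The singularities of an equation are recorded by a sheaf $F=E|_Q$ of finite length, and then $F\otimes N\cong F$. So {\em the moduli space of semistable equations with prescribed singularities is homeomorphic to a generalized Hitchin system}, namely the space of semistable sheaves on spectral curves in $Y$ that restrict to $F$. In particular the two have the same cohomology ring, and one has a stable point if and only if the other does. Nothing is assumed generic. The shift may have finite order, the singularities may be irregular or resonant, and there may be strictly semistable points.

Both theorems follow from a statement about families. Suppose that $\cS$ varies over a base $B$ while $Q$ stays fixed. For each numerical class $w$, the determinant of $w|_Q$ then moves in $\Pic(Q)$. Pairing its derivative with the trace $H^1(\cO_Q)\to\C$ gives a one-form $\varpi_w$ on $B$, the {\em period form} of $w$. We need only a description of the derived categories that extends the Koszul data of \cite{BN}, and we call a family with such a description a {\em Koszul family} (Definition \ref{koszul def}).

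\begin{thm}\label{main thm}
Let $[T/\Gamma]$ be an open substack of the stack of objects in a Koszul family over $B$. Assume that $\Gamma$ is reductive and that $T$ has a good quotient $M$ which is proper over $B$. Let $\xi$ be an algebraic vector field on $B$ such that
\begin{equation}\label{horizontal}
\varpi_w(\xi)=0\quad\text{whenever $w$ is the class of a direct summand of an object of $T$.}
\end{equation}
If an integral curve of $\xi$ joins $b$ to $b'$, then there is a $\Gamma$-equivariant diffeomorphism $T_b\to T_{b'}$ that preserves the isomorphism class of the restriction to $Q$. It induces a diffeomorphism $M_b\to M_{b'}$ under which corresponding points have isomorphic analytic germs.
\end{thm}

Theorem \ref{main thm} has no restriction on the rank. We apply it in ranks zero and one because these are the ranks in which \cite{R2} constructs projective moduli spaces. For the framed $\D$-bundles of \cite{BN}, a separate and more elementary argument treats every rank.

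\begin{thm}\label{D thm}
Let $X$ be a smooth projective curve and $V$ a nonzero vector bundle on $X$. The moduli space $\CM_n(X,V)$ of $V$-framed $\D$-bundles with $c_2=n$ is diffeomorphic to the moduli space of $V$-framed torsion-free sheaves on $T^*X$ with $c_2=n$, both in the sense of \cite{BN}.
\end{thm}

\begin{remark}[Earlier work]
For meromorphic connections, the comparison with Higgs bundles is the subject of wild nonabelian Hodge theory \cite{BB}, and for flat connections part (2) of Theorem \ref{equation thm} is a form of Simpson's isosingularity theorem \cite{Si}. For the nonsymmetric difference equations, Charbonneau--Hurtubise \cite{CH} and Mochizuki \cite{Mo} proved Kobayashi--Hitchin correspondences with periodic monopoles, and the resulting twistor picture is studied in \cite{EP}. Nevins and Stafford \cite{NS} showed that $\CM_n(\cS)$ is a deformation of $({\mathbf P}^2\setminus Q)^{[n]}$ when $\cS$ is a plane. The closest precedent for Theorem \ref{hilb thm} is due to Hitchin \cite{Hi}. For small values of a parameter, he deforms a compact K\"ahler Poisson manifold without moving the loci where the Poisson tensor has a given rank, and he identifies the result for $({\mathbf P}^2)^{[n]}$ with the spaces of \cite{NS}.
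\end{remark}

\begin{remark}[What is not proved]
Our maps depend on choices. We construct no hyperk\"ahler metric, and we do not claim that our maps agree with the classical correspondences where those exist.
\end{remark}

\subsection{Techniques and Outline}
A vector bundle on a curve has a connection exactly when all its summands have degree zero. The reason is that the obstruction is a functional on the endomorphisms of the bundle, and this functional is the trace on the determinant of cohomology. We prove the same kind of formula in every Koszul family.

Section \ref{background} sets up Koszul families, and Section \ref{traces} proves Serre duality for them. In Section \ref{lifting} we deform an object $P$ in the direction $\xi$ while holding $P|_Q$ fixed. The obstruction is a functional on $\RHom(P,P)$, and it is a combination of traces on complexes $\RHom(G,P)$ with coefficients determined by the period forms. Under \eqref{horizontal} the lines $\det\RHom(G,P)$ that occur descend to $M$, so the traces vanish identically, even where $T$ is singular or nonreduced. Hence $\xi$ lifts to $T$, locally on $M$.

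In Section \ref{integration} we patch the lifts and integrate them, which proves Theorem \ref{main thm}. Section \ref{applications} deduces Theorems \ref{hilb thm} and \ref{equation thm}, and Section \ref{D section} proves Theorem \ref{D thm}.

\subsection{Acknowledgments}
Several ideas used here come from elsewhere. The link between quantization and determinant lines is that of \cite{BN}. The description of noncommutative surfaces by gluing along $Q$ is due to Rains. Proposition \ref{serre} is a weak relative Calabi-Yau structure in the sense of \cite{BD,KPS}. The use of traces to control obstructions goes back to Weil and Atiyah; it reappears for quivers in \cite{CB} and in semiregularity theorems \cite{BF,Pe}. Restriction to $Q$ is used to study commutative Hilbert schemes in \cite{MPS}. The scaling argument of Section \ref{D section} adapts Nakajima's appendix to \cite{CBV}.

\section{Noncommutative Surfaces and Koszul Families}\label{background}
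\subsection{Koszul Families}
\begin{notation}
Let $Q$ be a complex projective Gorenstein curve with trivial dualizing sheaf. It may be nonreduced or disconnected. Let $t:H^1(Q,\cO_Q)\to\C$ be the trace given by a trivialization, so that $t\circ\tr$ induces Serre duality on $\Perf(Q)$. Let $B=\Spec R$ be a smooth connected affine variety. A family over a nonaffine base is understood to satisfy our hypotheses Zariski locally.
\end{notation}

\begin{defn}\label{koszul def}
A {\em Koszul family} over $B$ consists of a proper $R$-linear dg category $\cC$, an $R$-linear dg functor $f:\cC\to\Perf(Q\times B)$ called {\em restriction to $Q$}, and a semiorthogonal decomposition $\cC=\langle\cC_1,\dots,\cC_m\rangle$, subject to two conditions.
\begin{enumerate}
\item If $P\in\cC_i$, $P'\in\cC_j$ and $i<j$, then $\RHom(P',P)=0$ and $f$ is a quasi-isomorphism on $\RHom(P,P')$.
\item Each $\cC_i$ is of one of the following sorts.
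\begin{enumerate}
\item $\cC_i=\Perf(B)$, and on each closed fiber the self-Ext algebra of $f(\cO_B)$ is $\C\oplus\C[-1]$.
\item $\cC_i=\Perf(X\times B)$ for a smooth projective curve $X$, and $f=\cL\otimes p^*(-)$ for a line bundle $\cL$ and a $B$-morphism $p:Q\times B\to X\times B$. On each closed fiber, $\on{Cone}(\cO_X\to Rp_*\cO_Q)\cong\omega_X$, and $t$ vanishes on $p^*H^1(\cO_X)$.
\end{enumerate}
\end{enumerate}
\end{defn}

\begin{example}
Let $Q$ be the first neighborhood of the diagonal in $X\times X$. The bimodule $\D^1$ of first-order differential operators is a line bundle on $Q$. Glue two copies of $\Perf(X)$ using this line bundle and the two projections. The result is the category of perfect Koszul data $(C_{-1},C_0,\D^1\otimes C_{-1}\to C_0)$ of \cite{BN}.
\end{example}

We use the following results of Rains. They enter only in Section \ref{applications}.

\begin{thm}[{\cite[Sections 4, 6 and 9--11]{R2}}; see also \cite{R1,R3}]\label{rains}
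\mbox{}
\begin{enumerate}
\item The noncommutative deformations of $(Y,Q)$ form a family over a smooth connected curve, with $Y$ as one fiber. The anticanonical curve $Q$ and the base $X$ of the ruling are constant in this family.
\item For a family of planes, of ruled surfaces, or of their iterated blowups, the category of perfect complexes is proper over the base. It has a semiorthogonal decomposition with three exceptional objects for a plane, two copies of the perfect complexes on the base curve for a ruled surface, and one more exceptional object for each blowup. On a curve component, restriction to $Q$ has the form $\cL\otimes p^*(-)$.
\item Each fiber has a Serre functor $\Theta[2]$, and there is a functorial triangle
\[
\RHom(P,\Theta P')\to\RHom(P,P')\to\RHom_Q(P|_Q,P'|_Q)\xrightarrow{[1]}.
\]
\item Fix a numerical class and a divisor class that is ample on every fiber. The torsion-free sheaves of rank one, and the semistable one-dimensional sheaves, of that class have a moduli space that is projective over the base. In the first case it is a fine moduli space. In the second it is the GIT quotient of a locally closed subscheme of a Quot scheme.
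\end{enumerate}
\end{thm}

\begin{lemma}\label{surfaces are koszul}
A family as in Theorem \ref{rains}(2) over $B$, with $Q$ and $X$ constant and with a commutative fiber $Y$, is a Koszul family.
\end{lemma}
\begin{proof}
Let $t$ be the connecting map $H^1(\cO_Q)\to H^2(\omega_Y)=\C$. For $P,P'$ as in condition (1) we have $\RHom(P,\Theta P')=\RHom(P',P)^*[-2]=0$, so that condition holds. Applying the triangle within one component gives the Ext algebra in (2a) and, by Yoneda's lemma, the cone in (2b).

On the fiber $Y$, the functional $t$ kills the image of $H^1(\cO_Y)$, which contains $p^*H^1(\cO_X)$. The homomorphism $p_b^*:\Pic^0(X)\to\Pic^0(Q)$ is independent of $b$, because it is so on the dense set of torsion points. Hence $t$ kills $p_b^*H^1(\cO_X)$ for every $b$.
\end{proof}

\subsection{Classes, Periods and Moduli}
Fix a Koszul family. Choose {\em test objects} $G_1,\dots,G_\rho\in\cC$ by taking $\cO_B$ from each component of sort (a), and $\cO_X$ and a skyscraper $\cO_x$ from each component of sort (b). Let $\Lambda$ be the free abelian group on the $G_j$. The Euler form $\chi$ on $\Lambda$ is block triangular with diagonal blocks $(1)$ and $\left(\begin{smallmatrix}1-g&1\\-1&0\end{smallmatrix}\right)$, so it is unimodular. The {\em class} $[E]\in\Lambda$ of an object of a fiber is defined by $\chi(G_j,[E])=\chi(G_j,E)$ for all $j$.

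Let $\cF$ be a perfect complex on $Q\times\Spec S$ and let $\eta$ be a derivation of $S$. We write $\KS_\eta(\cF)\in\Ext^1(\cF,\cF)$ for the class of the pullback of $\cF$ along $1+\ep\eta:S\to S[\ep]$, where $\ep^2=0$. It is linear in $\eta$, and its trace is $\KS_\eta(\det\cF)$.

\begin{defn}
The {\em period forms} are the one-forms $\varpi_w$ on $B$, linear in $w\in\Lambda$, defined by $\varpi_{G_j}(\xi)=t\big(\KS_\xi(\det fG_j)\big)$.
\end{defn}

The {\em stack of objects} of $\cC$ assigns to an $R$-algebra $S$ the groupoid of objects of the base change $\cC_S$ whose geometric fibers have no negative self-Exts \cite{TV}. In Theorem \ref{main thm}, $T$ and $M$ are schemes of finite type over $B$, and a {\em good quotient} is an invariant affine morphism $\pi:T\to M$ with $\cO_M=(\pi_*\cO_T)^\Gamma$. The moduli problems of Theorem \ref{rains}(4) have this form. For a fine moduli space one takes $T=M$ and $\Gamma=\mathbb G_m$.

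\section{Traces and Serre Duality}\label{traces}
\subsection{A Cochain Model}\label{model}
Write $\Perf(Q)=\Perf(D)$ for a dg algebra $D$, and $\cC=\Perf(A)$ for a semifree dg $R$-algebra $A$. Modules are right modules. Then $f=-\otimes_AU$ for a bimodule $U$ that is semifree and perfect over $D\otimes R$. Put $A'=\End_{D\otimes R}(U)$, and let $\phi:A\to A'$ be the action map. After freely adjoining to $A$ pairs of generators $y,dy$, we may assume that $\phi$ is surjective. We obtain an exact sequence of $A$-bimodules
\begin{equation}\label{K sequence}
0\to K\to A\xrightarrow{\phi}A'\to0.
\end{equation}
In each degree $A'$ is a product of free $R$-modules, so all three terms are complexes of flat $R$-modules. Since $R$ is regular, their ordinary base changes to any $R$-algebra $S$ agree with the derived ones. For perfect $P,P'$ we have $\RHom(P,P'\otimes_AA')=\RHom(fP,fP')$. We write $\partial$ for the connecting maps induced by \eqref{K sequence}.

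\subsection{Traces}
For an $A$-bimodule $L$, let $\HH(L)=L\otimes^{\mathbf L}_{A\otimes_RA^{op}}A$ be its Hochschild complex. For a perfect $A_S$-module $P$, evaluation $P^\vee\otimes_SP\to A_S$ induces the Hattori--Stallings trace
\[
\ch_P:\RHom(P,P\otimes_AL)\longrightarrow\HH(L)\otimes^{\mathbf L}_RS,
\]
which is natural in $L$. For $L=A$ it is compatible with dg functors, and for $A=R$ it is the usual trace \cite{Sh}. A {\em functional} on $\HH(L)$ is a morphism $\HH(L)\to R$ in the derived category. Composition followed by $\ch_P$ and a functional gives pairings
\begin{equation}\label{pairing}
\RHom(P,P'\otimes_AL)\otimes_S\RHom(P',P)\longrightarrow S.
\end{equation}
If these are perfect for $S=R$ and $P=P'=A$, then they are perfect for all $S,P,P'$, by base change and d\'evissage.

Hochschild homology is additive for semiorthogonal decompositions \cite{Ke}. Hence $\HH(A)$ is a finite sum of shifts of $R$. Its degree zero part has as a basis the elements $\ch_{G_j}(\on{id})$, so we identify it with $\Lambda\otimes R$. Its part in cohomological degree one is spanned by the traces of classes in $\Ext^1(\cO_X,\cO_X)$, taken over the components of sort (b).

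\begin{prop}\label{serre}
There is a functional $\Tr$ on $\HH(K[2])$ for which the pairings \eqref{pairing} are perfect, and such that $\Tr\circ\ch_P\circ\,\partial=t\circ\tr$ on $\Ext^1(fP,fP)$.
\end{prop}
\begin{proof}
Consider the composite
\[
\tau:\HH(A')\to\HH(\Perf Q)\otimes R\to R\Gamma(\cO_Q)\otimes R\xrightarrow{t}R[-1],
\]
for which $\tau\circ\ch_P=t\circ\tr$. Its restriction to $\HH(A)$ is zero, by the description of $\HH(A)$ above and the last requirement in (2b). So $\tau$ factors through $\partial:\HH(A')\to\HH(K[1])$. This defines $\Tr$ and gives the stated identity.

It suffices to check perfectness on closed fibers, for $P\in\cC_i$ and $P'\in\cC_j$. If $i<j$, both factors in \eqref{pairing} vanish. If $i>j$, then
\[
\RHom(P,P'\otimes K[2])=\RHom(fP,fP')[1],\qquad \RHom(P',P)=\RHom(fP',fP),
\]
and the pairing is Serre duality on $Q$.

Let $i=j$. In case (a) we may take $P=P'$ to be the generator. Then $\RHom(P,P\otimes K[2])$ is the line $\Ext^1(fP,fP)$, on which $t\circ\tr$ is nonzero. In case (b) we may take $P$ and $P'$ to be line bundles on $X$. Then $\RHom(P,P'\otimes K[2])=\RHom_X(P,P'\otimes\omega_X[1])$. The pairing is composition followed by a functional on $\Ext^1(P,P\otimes\omega_X)=\C$, and this functional is nonzero because $t\neq0$. So the pairing is a nonzero multiple of Serre duality on $X$.
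\end{proof}

For $G\in\cC$, the functor $\RHom(G,-)$ induces a functional $\chi_G$ on $\HH(A)$. The map $\chi_G\circ\ch_P:\RHom(P,P)\to S$ takes an endomorphism to its trace on $\RHom(G_S,P)$.

\begin{lemma}\label{characters}
Let $W\subset\Lambda$ be a subgroup. A functional on $\HH(A)$ that vanishes on $W$ is an $R$-linear combination of functionals $\chi_G$ with $\chi([G],W)=0$.
\end{lemma}
\begin{proof}
Functionals form the module $\Hom(\Lambda,R)$, in which $\chi_G$ is $\chi([G],-)$. The Euler form is unimodular, and every element of $\Lambda$ is the class of a sum of shifts of test objects.
\end{proof}

\section{Lifting Vector Fields}\label{lifting}
Fix a derivation $\xi$ of $R$. For an $R$-algebra $S$, let $S^\xi$ be the ring $S[\ep]$ with the $R$-algebra structure $r\mapsto r+\ep\xi(r)$. A deformation of a perfect $A_S$-module {\em along $\xi$} is a lift of it to a perfect $A_{S^\xi}$-module.

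\subsection{The Trace Formula}
\begin{thm}\label{obstruction}
There is a functional $\kappa_\xi$ on $\HH(A)$ with the following properties.
\begin{enumerate}
\item Up to a universal sign, $\kappa_\xi(w)=\varpi_w(\xi)$ for all $w\in\Lambda$.
\item Let $P$ be a perfect $A_S$-module such that $\kappa_\xi\circ\ch_P:\RHom(P,P)\to S$ is zero in the derived category. Then $P$ has a deformation $\widetilde P$ along $\xi$ for which $f\widetilde P$ is the trivial deformation of $fP$.
\end{enumerate}
\end{thm}
\begin{proof}
All commutators below are graded.

{\em The deformed algebra.}\; Choose a homogeneous basis of $U$ over $D\otimes R$. Let $\nabla:U\to U$ be the $D$-linear operator that kills the basis and differentiates coefficients by $\xi$. Since $A$ is free as a graded algebra and $\phi$ is surjective, $\xi$ extends to a degree zero derivation $\tilde\xi$ of $A$ with $\phi\tilde\xi(a)=[\nabla,\phi(a)]$. Choose $\alpha\in A^1$ with $\phi(\alpha)=[\nabla,d_U]$, and put
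\[
\theta=[\tilde\xi,d],\qquad\theta'=\theta-[\alpha,-],\qquad\beta=d\alpha.
\]
Then $\theta$ and $\theta'$ are $R$-linear derivations of degree one. The Jacobi identity gives $\phi\theta(a)=[\phi(\alpha),\phi(a)]$ and $[d_U,\phi(\alpha)]=0$. Therefore
\begin{equation}\label{cocycle}
\theta'(A)\subset K,\qquad\beta\in K,\qquad[d,\theta']=-[\beta,-].
\end{equation}
The maps $1+\ep\tilde\xi$ and $1+\ep\nabla$ give compatible identifications
\[
A_{S^\xi}=(A_S[\ep],\,d+\ep\theta),\qquad U_{S^\xi}=(U_S[\ep],\,d_U+\ep\phi(\alpha)).
\]

{\em The functional.}\; Let $e$ be a closed, graded central variable of degree $-1$ with $e^2=0$. Let $I=A\oplus eK\subset A[e]$. Let $A$ act on $I$ on the right by multiplication, and on the left through the homomorphism $a\mapsto a+e\theta'(a)$. Give $I$ the differential $y\mapsto dy-e\beta y$. By \eqref{cocycle} this is a dg bimodule, and it is an extension of $A$ by $eK\cong K[1]$. Let $o:A\to K[2]$ be its class in the derived category of bimodules, and define
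\[
\kappa_\xi=\Tr\circ\HH(o).
\]
By naturality of $\ch_P$, the class $o_P=P\otimes o\in\Ext^2(P,P\otimes K)$ corresponds to $\kappa_\xi\circ\ch_P$ under the perfect pairing of Proposition \ref{serre}.

To compute $o_P$, represent $P$ by a semifree module $V\otimes_\C A_S$ with differential $d+m$. Here $m$ is a column-finite matrix of total degree one with $dm+m^2=0$. The differential on matrices is $d_m=d+[m,-]$, and we regard $\alpha$ and $\beta$ as scalar matrices. The differential of $P\otimes_AI$ is $d+m+e(\theta'(m)-\beta)$. So, up to a universal sign, $o_P$ is represented by
\begin{equation}\label{oP}
\theta'(m)-\beta=\theta(m)-d_m\alpha.
\end{equation}

{\em Proof of (1).}\; Take $S=R$ and $P=G_j$. Applying $\tilde\xi$ to $dm+m^2=0$ gives $\theta(m)=-d_m(\tilde\xi m)$. So \eqref{oP} equals $-d_m(\tilde\xi m+\alpha)$. Now
\[
\phi(\tilde\xi m+\alpha)=[\nabla,\,d_U+\phi(m)]
\]
is the derivative of the differential of $fP$, so it represents $\KS_\xi(fP)$. Hence $o_P=\pm\partial\KS_\xi(fP)$. By Proposition \ref{serre},
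\[
\kappa_\xi(G_j)=\pm t(\tr\KS_\xi(fG_j))=\pm\varpi_{G_j}(\xi).
\]

{\em Proof of (2).}\; The hypothesis says that $o_P=0$. So \eqref{oP} equals $d_mk$ for some matrix $k$ with entries in $K_S$. Put
\[
\widetilde P=\big(V\otimes A_S[\ep],\ d+m+\ep(\theta-\alpha-k)\big).
\]
The square of this differential is $\ep(\theta(m)-d_m\alpha-d_mk)=0$, so $\widetilde P$ is a dg $A_{S^\xi}$-module. Since $\phi(k)=0$, the differential of $\widetilde P\otimes U_{S^\xi}=V\otimes U_S[\ep]$ is
\[
d_U+\ep\phi(\alpha)+\phi(m)-\ep\phi(\alpha)=d_U+\phi(m).
\]
This is the trivial deformation of $fP$.

It remains to compare these operations with the derived ones. As a complex of vector spaces, $P$ is homotopy equivalent to its cohomology, which is bounded. By the perturbation lemma, $\widetilde P$ is homotopy equivalent over $\C[\ep]$ to a bounded complex of free modules. Hence its derived reduction modulo $\ep$ is $P$. Perfectness of a module and invertibility of a morphism can both be tested after derived reduction modulo $\ep$. So $\widetilde P$ is perfect, and the tensor product above computes $f\widetilde P$.
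\end{proof}

\subsection{Vanishing of the Obstruction}
We now assume the hypotheses of Theorem \ref{main thm}. Let $\Spec S\subset T$ be the preimage of an affine open subset of $M$, and let $P$ be the universal object over it. Let $W\subset\Lambda$ be spanned by the classes of direct summands of objects of $T$.

\begin{lemma}\label{trace vanishes}
If $\chi([G],W)=0$, then $\chi_G\circ\ch_P:\RHom(P,P)\to S$ is zero.
\end{lemma}
\begin{proof}
The line bundle $\lambda=\det\RHom(G_S,P)$ comes from the stack, so it is $\Gamma$-equivariant. Let $z$ be a point with closed orbit. Its stabilizer $\on{Aut}(P_z)$ is reductive, so the algebra $\End(P_z)$ is semisimple. Thus $P_z=\bigoplus E_i\otimes V_i$ and $\on{Aut}(P_z)=\prod GL(V_i)$. This group acts on $\lambda_z$ by $\prod\det^{\chi(G,E_i)}$, which is trivial.

So $\lambda$ has a nonzero invariant section on the orbit of $z$, and by reductivity it extends to an invariant section over $\Spec S$. Every orbit closure contains a closed orbit, so the nonvanishing loci of such sections cover $\Spec S$. In other words, $\lambda$ is Zariski locally trivial on the stack. Hence, for every $S$-algebra $S'$, every automorphism of $P_{S'}$ acts trivially on $\lambda_{S'}$.

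Put $C=\RHom(P,P)$. Let $L$ be an $S$-module and $a\in H^0(C\otimes^{\mathbf L}L)$. Over the square-zero extension $S'=S\oplus L$, the automorphism $1+a$ acts on $\lambda_{S'}$ by $1+\chi_G(\ch_Pa)$. Therefore $\chi_G(\ch_Pa)=0$ in $L$.

The fibers of $P$ have no negative self-Exts, so $C$ is represented by a finite complex of finitely generated projective modules in degrees $\geq0$. Take $L=H^0(C^\vee)$. Then $H^0(C\otimes L)=\Hom(L,L)$, and we let $a$ be the identity. The value on $a$ of an element of $H^0(C^\vee)$ is that element itself. So $\chi_G\circ\ch_P=0$.
\end{proof}

\begin{prop}\label{local lift}
There is a $\Gamma$-invariant derivation $\eta$ of $S$ that lifts $\xi$ and satisfies $\KS_\eta(fP)=0$.
\end{prop}
\begin{proof}
By \eqref{horizontal} and Theorem \ref{obstruction}(1), $\kappa_\xi$ vanishes on $W$. Lemmas \ref{characters} and \ref{trace vanishes} give $\kappa_\xi\circ\ch_P=0$. Let $\widetilde P$ be the deformation given by Theorem \ref{obstruction}(2). It is an $S^\xi$-point of the open substack $[T/\Gamma]$. Since $T\to[T/\Gamma]$ is smooth, this point lifts to a $B$-morphism $\Spec S^\xi\to T$ extending the inclusion of $\Spec S$.

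This morphism has the form $1+\ep\eta$ for a derivation $\eta$ lifting $\xi$. It pulls $fP$ back to $f\widetilde P$, so $\KS_\eta(fP)=0$. The derivations with these two properties thus form a nonempty $\Gamma$-stable affine subspace of the rational $\Gamma$-module $\on{Der}(S)$. As $\Gamma$ is reductive, this subspace contains a fixed point.
\end{proof}

\section{Integration}\label{integration}
We first check that a lift as in Proposition \ref{local lift} preserves the restriction to $Q$ along its whole flow.

\begin{lemma}\label{constant}
Let $S$ be of finite type over $\C$, and let $\cF$ be a perfect complex on $Q\times\Spec S$ with $\KS_\eta(\cF)=0$. Then the isomorphism class of $\cF_z$ is constant along the integral curves of $\eta$.
\end{lemma}
\begin{proof}
The germ of the holomorphic integral curve through $z$ is a homomorphism from $S$ to the ring $O=\C\{s\}$ of convergent series. It takes $\eta$ to $d/ds$. So the pullbacks of $\cF_O$ along the two flat maps $1$ and $1+\ep\,d/ds$ from $O$ to $O[\ep]$ are isomorphic. Hence the Fitting ideals of the finite $O$-modules $\Ext^j(\cF_z\otimes O,\cF_O)$ are stable under $d/ds$. Each of these ideals is therefore $0$ or $O$, and the modules are free.

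By base change, the identity of $\cF_z$ lifts to a map $\cF_z\otimes O\to\cF_O$. It is an isomorphism by Nakayama's lemma and the properness of $Q$, and it is defined over a small disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
After subdividing the integral curve and rescaling $\xi$, we may assume that $B$ is affine and that $b'$ is reached from $b$ by the real-time flow of $\xi$ in time one.

Cover $M$ by finitely many affine open sets $M_i$. Choose $\eta_i$ on $\pi^{-1}(M_i)$ as in Proposition \ref{local lift}. Its local flow consists of automorphisms of complex spaces and covers the flow of $\xi$. Being invariant, $\eta_i$ also induces such a flow on $M_i$. Choose a smooth partition of unity $\{\rho_i\}$ subordinate to the cover, and put
\[
\eta=\sum_i(\rho_i\circ\pi)\,\eta_i.
\]

{\em The local flow.}\; Embed a small neighborhood of $z\in T$ as a closed analytic subspace of an open set $\Omega\subset\C^k$. Extend the relevant $\eta_i$ holomorphically to $\Omega$, and the functions $\rho_i\circ\pi$ smoothly. The flows of the extended $\eta_i$ preserve $T$. Consider the set of points reached from $z$ by finitely many of these flows. By the orbit theorem \cite{Su}, it is an immersed submanifold of $\Omega$ to which all the $\eta_i$ are tangent. So $\eta$ is tangent to it, and for a short time the integral curve of $\eta$ through $z$ stays in it.

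Hence $\eta$ has a smooth local flow on $T$. It is independent of the extensions and is $\Gamma$-equivariant. Moreover,
\begin{equation}\label{reachable}
\text{any two points on an integral curve of $\eta$ are joined by finitely many $\eta_i$-flows.}
\end{equation}
In the same way $\eta$ induces a smooth local flow on $M$. It covers the flow of $\xi$, because $\sum\rho_i=1$.

{\em Existence up to time one.}\; Since $M$ is proper over $B$, the integral curves in $M$ that start in $M_b$ exist up to time one. We must show the same for $T$.

Let $y\in M$, and let $z\in\pi^{-1}(y)$ have closed orbit. For some $\delta>0$ the flow exists for times $|s|<\delta$ on a neighborhood $\Omega_0$ of $z$ in $T$, and therefore on $\Gamma\Omega_0$. The complement $Z$ of $\Gamma\Omega_0$ is closed and invariant. It misses $\pi^{-1}(y)$, since every orbit in this fiber has $z$ in its closure. A good quotient sends closed invariant sets to closed sets in the classical topology; this follows from the properness of the Kempf--Ness set over the quotient \cite{Ne}. So the flow exists for $|s|<\delta$ on the whole preimage of a neighborhood of $y$.

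An integral curve $[0,1]\to M$ has compact image, so one $\delta$ works along all of it. Hence its lifts to $T$ exist on $[0,1]$.

{\em Conclusion.}\; The same argument applies backwards from $b'$. The time-one flow is therefore an equivariant diffeomorphism $T_b\to T_{b'}$, and it covers a diffeomorphism $M_b\to M_{b'}$. It preserves restriction to $Q$ by \eqref{reachable} and Lemma \ref{constant}. By \eqref{reachable} again, a point of $M_b$ is carried to its image by a local automorphism of the complex space $M$ that covers a local automorphism of $B$. This identifies the germs of the two fibers.
\end{proof}

\section{Hilbert Schemes and Linear Equations}\label{applications}
To apply Theorem \ref{main thm}, we must join a given noncommutative surface to a commutative one by a path that satisfies \eqref{horizontal}.

\subsection{Hilbert Schemes}
\begin{proof}[Proof of Theorem \ref{hilb thm}]
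Take the family of Theorem \ref{rains}(1), over a connected affine curve $B$ containing the points that correspond to $\cS$ and $Y$. It is a Koszul family by Lemma \ref{surfaces are koszul}. Let $v$ be the class of an ideal sheaf of $n$ points, and let $G$ be a sum of shifts of test objects with class $v$. Then $fG$ has rank one.

Replace $f$ by $f\otimes(\det fG)^{-1}$. The result is again a Koszul family. Now $\det fG$ is trivial, so $\varpi_v=0$. Torsion-free sheaves of rank one are indecomposable, so every vector field on $B$ satisfies \eqref{horizontal}. Any two points of $B$ are joined by a chain of integral curves. Theorems \ref{rains}(4) and \ref{main thm} therefore give $\Phi$, and $N$ is the ratio of the twists at the two endpoints.

Finally, the ideal sheaf of a finite subscheme $Z\subset Y$ restricts to a line bundle on $Q$ exactly when $Z$ is disjoint from $Q$.
\end{proof}

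\subsection{Linear Equations}\label{equations}
The seven kinds of equations correspond to the following data \cite{R2,R3}. In each case we have a double cover $p:Q\to X$ with $p_*\cO_Q/\cO_X\cong\omega_X$, and a connected one-dimensional group $J$ acting on $Q$.
\begin{enumerate}
\item {\em Differential equations.} The curve $X$ is arbitrary and $\cO_Q=\cO_X\oplus\omega_X$. An element $\lambda\in J=\mathbb G_a$ acts by $(h,\zeta)\mapsto(h,\zeta+\lambda\,dh)$.
\item {\em Difference equations.} The curve $X$ carries a nonzero vector field, which generates an action of $J=\mathbb G_a$, $\mathbb G_m$ or an elliptic curve. The curve $Q$ consists of two copies of $X$ glued along the zero scheme of this field. An element of $J$ acts as itself on one copy and as its inverse on the other.
\item {\em Symmetric difference equations.} The curve $Q$ is integral of arithmetic genus one, $X={\mathbf P}^1$, and $J=\Pic^0(Q)$ acts by translations.
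\end{enumerate}
In case (1), $t$ is the projection of $H^1(\cO_Q)$ to $H^1(\omega_X)$. In the other cases it is given by the differential dual to the vector field that generates $J$. In all cases $J$ preserves $t$.

Given $\sigma_1,\sigma_2\in J$ and line bundles $\cL_1,\cL_2$ on $Q$, the sheaf
\[
(p\sigma_1,p\sigma_2)_*(\cL_1^{-1}\otimes\cL_2)
\]
is an $\cO_X$-bimodule of rank two. It defines a noncommutative ruled surface \cite{VdB,R2}, whose two components $\cC_1,\cC_2$ restrict to $Q$ by the functors $\cL_i\otimes(p\sigma_i)^*(-)$. These are the surfaces of Theorem \ref{equation thm}. When $\sigma_1=\sigma_2$ the bimodule is a vector bundle of rank two, and the surface is commutative.

Let $L=p^*\cO_X(x)$ for a general point $x\in X$.

\begin{lemma}\label{abel}
Pairing the derivative of $\sigma\mapsto\sigma^*L$ with $t$ gives a nonzero invariant one-form $\nu$ on $J$.
\end{lemma}
\begin{proof}
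The form is invariant because $J$ preserves $t$. In case (1), $\lambda$ multiplies a transition function $g$ of $L$ by $1+\lambda\,d\log g$, so the derivative is $c_1(\cO_X(x))\neq0$. In the other cases $L=\cO_Q(y_1+y_2)$ for two smooth points $y_i$. Up to a common sign, each point contributes the value of the differential on the vector field at $y_i$. Both values are $1$.
\end{proof}

We put the given surface in a family over $B=J^4$. At the point $(\sigma_1,\sigma_2,\tau_1,\tau_2)$ we use the functors
\[
\cL_i\otimes\tau_i^*L\otimes L^{-1}\otimes(p\sigma_i)^*(-),\qquad i=1,2.
\]
This is a Koszul family. Semistability in Theorem \ref{equation thm} refers to any divisor class that is ample on all its fibers, such as a section class plus a large multiple of the fiber class.

\begin{proof}[Proof of Theorem \ref{equation thm}]
By Lemma \ref{abel}, the test objects $\cO_X$ and $\cO_x$ of $\cC_i$ have period forms $\tau_i^*\nu$ and $\sigma_i^*\nu$. So $w\mapsto\varpi_w$ is an isomorphism from $\Lambda\otimes\C$ to the space of invariant one-forms on the group $B$. The class $\on{pt}$ of a point of the surface is the difference of the two classes $[\cO_x]$. Therefore
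\[
\varpi_{\on{pt}}=\sigma_2^*\nu-\sigma_1^*\nu.
\]

Let $W\subset\Lambda$ consist of the classes whose Hilbert polynomial is a rational multiple of that of $v$. It contains the class of every direct summand of a semistable sheaf of class $v$. The Hilbert polynomial of $v$ has degree one, while that of $\on{pt}$ is the constant $1$. So $\on{pt}\notin W\otimes\C$.

It follows that there is an invariant vector field $\xi$ on $B$ with $\varpi_w(\xi)=0$ for all $w\in W$, and with any prescribed value of $\varpi_{\on{pt}}(\xi)$. The exponential map of $J$ is surjective. We may therefore choose this value so that the time-one flow of $\xi$ carries the given surface to a point where $\sigma_1=\sigma_2$. The fiber there is a commutative ruled surface $Y$. At both ends, $f$ is restriction to $Q$ up to a twist by a line bundle. Theorems \ref{rains}(4) and \ref{main thm} now give (1)--(3). For the assertion about stable loci, note that the stable sheaves are the points of $T$ with closed orbit and one-dimensional stabilizer.
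\end{proof}

\begin{remark}
The construction of $\xi$ uses only that the Hilbert polynomial of $v$ is nonconstant. So the proof applies in any positive rank for which the family has projective GIT moduli spaces. It breaks down for zero-dimensional sheaves, as it must: the points of $T^*X$ do not deform to $\D_X$-modules.
\end{remark}

\section{$\D$-Bundles of Arbitrary Rank}\label{D section}
In this section we prove Theorem \ref{D thm}. Here the scaling of cotangent vectors takes the place of a compactification.

Let $\PS$ be the smooth variety parametrizing a torsion sheaf of length $n$ on $X$, a map $i$ from $V$ to it, and a basis of its sections. Let $\mu:T^*\PS\to\mathfrak{gl}_n$ be the moment map. By \cite[Section 5]{BN}, the stack $[\mu^{-1}(-I)/GL_n]$ is $\CM_n(X,V)$, and $[\mu^{-1}(0)/GL_n]$ is the stack of $V$-framed perverse bundles on $T^*X$. The framed torsion-free sheaves are the perverse bundles with $H^1=0$.

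The support map $\PS\to\on{Sym}^nX$ is a good quotient. Working over $\on{Sym}^nX$, let $\cN^{\on{aff}}$ be the good quotient of $\mu^{-1}(\C I)$. Let $\cN$ be its GIT quotient at the determinant character, which is projective over $\cN^{\on{aff}}$. The equation $\mu=\lambda I$ defines a function $\lambda:\cN\to\C$, with fibers $\cN_\lambda$.

\begin{lemma}
The map $\lambda$ is smooth, $\cN_{-1}=\CM_n(X,V)$, and $\cN_0$ is the moduli space of $V$-framed torsion-free sheaves.
\end{lemma}
\begin{proof}
The assertions are analytically local on $\on{Sym}^nX$. So we may take $X={\mathbf A}^1$ and $V$ trivial, and the equation becomes $[x,y]+ij=\lambda I$ (see \cite[Section 6]{BN}). A point is semistable when the image of $i$ generates $\C^n$ under $x$ and $y$ \cite[Chapter 3]{Na}. The group acts freely at such points, so $\mu$ is a submersion there.

On the quotient of $\C^n$ by the subspace that $i$ generates, we have $[x,y]=\lambda I$. If $\lambda\neq0$, taking traces shows that this quotient is zero. If $\lambda=0$, it is nonzero exactly when it has a one-dimensional quotient. This happens exactly when $H^1$ of the perverse bundle maps onto a skyscraper sheaf.
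\end{proof}

\begin{proof}[Proof of Theorem \ref{D thm}]
Scaling cotangent vectors gives an action of $\C^*$ on $\cN$ for which $\lambda$ has weight one. It makes $\cN^{\on{aff}}$ the relative spectrum of a nonnegatively graded algebra whose degree zero part is $\cO_{\on{Sym}^nX}$. Over each set of a finite affine cover of $\on{Sym}^nX$, choose homogeneous generators $g$ of positive degree. Form the sums $\sum|g|^{2k/\deg g}$, where $k$ is a common multiple of all the degrees, and patch them by a partition of unity. We obtain a smooth proper function $h:\cN\to[0,\infty)$ with $h(s\cdot z)=|s|^{2k}h(z)$.

Since $\cN_0$ is $\C^*$-stable, $h|_{\cN_0}$ has no positive critical values. So $(\lambda,h)$ is a submersion along the compact set $\{\lambda=0,\ h=1\}$, and hence along $\{|\lambda|<\delta,\ h=1\}$ for some $\delta>0$. By Ehresmann's theorem for manifolds with boundary, the compact manifolds $\cN_\lambda\cap\{h\leq1\}$ with $|\lambda|<\delta$ are all diffeomorphic.

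A point with $h\geq1$ can be scaled to a point with $h=1$ without increasing $|\lambda|$. So for $|\lambda|<\delta$ the proper function $h|_{\cN_\lambda}$ has no critical values in $[1,\infty)$. Hence $\cN_\lambda$ is diffeomorphic to the interior of $\cN_\lambda\cap\{h\leq1\}$. Thus $\cN_0$ is diffeomorphic to $\cN_\lambda$ for small $\lambda\neq0$, and scaling identifies $\cN_\lambda$ with $\cN_{-1}=\CM_n(X,V)$.
\end{proof}

\end{document}
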